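\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\title[Toeplitz matrices with arbitrary symbols]{Toeplitz matrices with
arbitrary symbols and random perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that small random perturbations of large Toeplitz matrices obey a
Weyl law for every integrable symbol, scalar or matrix valued, in any number
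of variables. The coupling constant may be as small as $\e^{-o(\sqrt N)}$.
The scale $\sqrt N$ is optimal: beyond it there are bounded symbols for which
a positive fraction of the eigenvalues stays away from the range of the
symbol, whatever the perturbation.
\vskip.4cm
\par\noindent\textsc{R\'esum\'e.}
Nous \'etablissons une loi de Weyl pour les petites perturbations
al\'eatoires de matrices de Toeplitz de symbole int\'egrable quelconque. La
constante de couplage peut descendre jusqu'\`a $\e^{-o(\sqrt N)}$, et
l'\'echelle $\sqrt N$ est optimale.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{int}

The eigenvalues of a non-normal matrix can move a long way under a
perturbation smaller than rounding error, see \cite{TrEm05}. When the
perturbation is random, the new spectrum is often easier to describe than the
old one. For many semiclassical operators it follows a Weyl law, that is, the
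eigenvalues are distributed like the values of the symbol \cite{HaSj08}.
P.~\'Sniady \cite{Sn02} proved an analogous statement for general sequences
of matrices, provided the noise tends to zero slowly enough. Polynomially
small noise does not always suffice \cite{FPZ15}.

For Hermitian Toeplitz matrices the Weyl law is Szeg\H{o}'s theorem. It needs
no perturbation and holds for all integrable symbols \cite{TyZa98,Ti98}.
P.~Tilli \cite{Ti99} extended it to bounded complex symbols whose essential
range has empty interior and connected complement. For other complex symbols
it can fail completely, as the Jordan block shows.

Random perturbations are known to restore the Weyl law in many cases. The
Jordan block was treated in \cite{DaHa09,GWZ14}. J.~Sj\"ostrand and M.~Vogel
\cite{SjVo16} then treated bidiagonal matrices, and band matrices followed in
\cite{BPZ19,BPZ20,SjVo21a,ORW21}. In \cite{SjVo21b}, Sj\"ostrand and Vogel
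allowed all symbols on the circle with
$\sum|\nu||\widehat f(\nu)|<\infty$, for Gaussian perturbations with a
coupling constant as small as $\e^{-N^{\beta}}$, for any $\beta<1$. For
polynomially small perturbations, A.~Basak \cite{Ba25} has obtained results
for continuous symbols, and L.~No\"el \cite{No26} for variable coefficient
symbols in several dimensions that are smooth in the frequency variable.

These results all require some regularity in the frequency variable. We show
here that none is needed, and we determine, in order of magnitude, how small
the perturbation can then be.

Let $d,s\ge1$ and let $d\theta$ be the normalized Haar measure on
$\T^d=(\mathbf R/2\pi\Z)^d$. For $f\in L^1(\T^d;\C^{s\times s})$ put
\begin{equation}\label{int.1}
T_N(f)=\big(\widehat f(j-k)\big)_{j,k\in\{0,\dots,N-1\}^d},\qquad
\widehat f(\nu)=\int f(\theta)\e^{-i\nu\cdot\theta}d\theta .
\end{equation}
This is a matrix of size $n=sN^d$. For any square matrix $A$, let $\mu_A$ be
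the normalized counting measure of its eigenvalues, with algebraic
multiplicities. The Weyl measure of $f$ is
\[
\nu_f=\int_{\T^d}\mu_{f(\theta)}\,d\theta ,
\]
which is $f_*(d\theta)$ when $s=1$. We study
\begin{equation}\label{int.2}
P_\delta=T_N(f)+\delta Q_N,\qquad 0<\delta=\delta_N\le n^{-\gamma},\quad
\gamma>1/2,
\end{equation}
where the entries of the $n\times n$ matrix $Q_N$ are independent copies of a
fixed non-constant complex random variable $Z$ with $\mathbf E|Z|^2<\infty$.
The joint law of the $Q_N$ for different $N$ is arbitrary.

\begin{theo}\label{th1}
Let $f\in L^1(\T^d;\C^{s\times s})$ and let $P_\delta$ be as in
\eqref{int.2}. Assume one of the following:
\begin{itemize}
\item[(a)] $\delta\ge N^{-C}$ for some $C>0$;
\item[(b)] $\ln(1/\delta)=o(\sqrt N)$, and there are $C,c>0$ such that
$\mathbf P(|Z-w|\le t)\le Ct^c$ for all $w\in\C$, $t>0$.
\end{itemize}
Then almost surely $\mu_{P_\delta}\to\nu_f$ weakly, as $N\to\infty$.
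\end{theo}

Case (a) includes Bernoulli entries, and case (b) includes real and complex
Gaussian ones. In terms of counting functions, we get

\begin{cor}\label{cor1}
Under the assumptions of Theorem \ref{th1}, let $s=1$ and let
$\Gamma\subset\C$ be a Borel set such that $f^{-1}(\partial\Gamma)$ has
measure zero. Then almost surely,
\[
\#(\sigma(P_\delta)\cap\Gamma)=N^d\int_{f^{-1}(\Gamma)}d\theta+o(N^d).
\]
\end{cor}

In view of \cite{SjVo21b}, one might expect that $\sqrt N$ could be replaced
by any power $N^\beta$ with $\beta<1$. Our second result shows that it cannot.

\begin{theo}\label{th2}
Let $s=1$, $d\ge1$ and let $\varepsilon_N>0$ satisfy
$\limsup N^{-1/2}\ln(1/\varepsilon_N)=+\infty$. Then there exist a measurable
symbol $f$ with
\[
1\le|f|\le3
\]
and sequences $N_j\to\infty$, $r_j\to0$ with the following property. For
$N=N_j$ and every matrix $R$ with $\|R\|\le\varepsilon_N$, the matrix
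$T_N(f)+R$ has at least $10^{-5}N^d$ eigenvalues in the disc $D(0,r_j)$.
\end{theo}

Almost surely $\|Q_N\|\le n^2$ for large $N$, see \eqref{ev.3}. Hence for
Gaussian perturbations with $\delta=\e^{-N^\beta}$, the Weyl law holds for
all integrable symbols when $0<\beta<1/2$, and fails for some bounded symbol
when $\beta>1/2$. We do not decide the borderline case
$\ln(1/\delta)\asymp\sqrt N$.

Theorem \ref{th1} follows from a deterministic statement. Let
$\tau_1,\dots,\tau_d$ be the cyclic translations
$\tau_iu(j)=u(j-e_i)$ on $\ell^2((\Z/N\Z)^d;\C^s)\simeq\C^n$, and let
$\|\cdot\|_\tr$ denote the trace norm. We consider $n\times n$ matrices $X_N$
such that
\begin{equation}\label{int.3}
\rank[X_N,\tau_i]=\mO(N^{d-1}),\ \ 1\le i\le d,\qquad
\|X_N-T_N(f)\|_\tr=o(N^d).
\end{equation}
This holds for $X_N=T_N(f)$, since the block $(j,k)$ of $[T_N(f),\tau_i]$
vanishes unless $j_i=0$ or $k_i=N-1$.

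\begin{theo}\label{th3}
Let $f\in L^1(\T^d;\C^{s\times s})$ and let $X_N$ satisfy \eqref{int.3}. Let
$\eta_N\to0$ be positive numbers with $\ln(1/\eta_N)=o(\sqrt N)$, and let
$P_N$ be matrices with $\|P_N-X_N\|_\tr\le n\eta_N$. Assume that for almost
every $z\in\C$ there is a $K=K(z)$ such that
\begin{equation}\label{int.4}
\|(P_N-z)^{-1}\|\le\eta_N^{-K}\quad\hbox{for all }N\ge K.
\end{equation}
Then $\mu_{P_N}\to\nu_f$ weakly.
\end{theo}

It is known that the determinant of a randomly perturbed matrix is governed
by those singular values of the unperturbed one that exceed the noise level
\cite{HaSj08,BPZ19,VoZe21}. The difficulty is that for a rough symbol we have
no useful bound on the number of small singular values of $T_N(f)-z$ at a
given $z$. We therefore average over $z$ and localize in $\theta$. On a small
box around a Lebesgue point of $f$ the matrix is almost constant, and this
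determines its eigenvalue distribution (Section \ref{unp}). The main step is
to glue overlapping boxes at a cost $\mO(N^{d-1}\ln^2(N/\eta))$ in the
logarithm of a regularized determinant (Sections \ref{gr} and \ref{det}).
Here we use the decay of singular values of matrices with low displacement
rank, a tool from numerical linear algebra \cite{BeTo17,BKW25}. Theorems
\ref{th3} and \ref{th1} are proved in Section \ref{ev}.

In Section \ref{opt} we prove Theorem \ref{th2} by constructing Toeplitz
matrices with $k$ Jordan chains of length $J$, where $kJ\asymp N$. The
construction works when $k=o(J)$, and this is how $\sqrt N$ appears again.

\section{The unperturbed operator}\label{unp}

\subsection{Regularized determinants}
Let $t_1(A)\ge t_2(A)\ge\dots$ be the singular values of a square matrix $A$
and $\lambda_j(A)$ its eigenvalues. We shall use the inequalities of Weyl and
Mirsky, see \cite[Chapters II--IV]{Bh97}:
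\begin{equation}\label{unp.1}
\sum\phi(|\lambda_j(A)|)\le\sum\phi(t_j(A)),\qquad
\sum|t_j(A)-t_j(A')|\le\|A-A'\|_\tr .
\end{equation}
In the first one, $\phi$ is continuous and non-decreasing on $[0,\infty[$ and
$x\mapsto\phi(\e^x)$ is convex. In particular
$\sum|\lambda_j(A)|\le\|A\|_\tr$ and $|\det(1+A)|\le\prod(1+t_j(A))$.

Let $L(dz)$ be the Lebesgue measure on $\C$. Fix a continuous compactly
supported $\chi\ge0$ with $\int\chi\,L(dz)=1$, and put for $a\ge0$
\[
\ell_a(A,z)=\frac12\ln\det\big((A-z)^*(A-z)+a^2\big),\qquad
\cL_a(A)=\int\chi(z)\ell_a(A,z)L(dz).
\]
These quantities increase with $a$ and are additive under direct sums. The
function $\chi*\ln|\cdot|$ is bounded from below,
$\frac12\ln(1+t^2)\le t$, and $t\mapsto\frac12\ln(t^2+a^2)$ has Lipschitz
constant $1/(2a)$. Hence, for matrices of size $m$ and $0<a\le1$,
\begin{gather}
-Cm\le\cL_0(A)\le\cL_a(A)\le Cm+\|A\|_\tr,\label{unp.2}\\
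|\cL_a(A)-\cL_a(A')|\le\frac1{2a}\|A-A'\|_\tr,\label{unp.3}
\end{gather}
where $C$ depends only on $\chi$. We write
$U_\mu(z)=\int\ln|z-\lambda|\,\mu(d\lambda)$, so that
$\ell_0(A,\cdot)=mU_{\mu_A}$.

The next lemma is in the spirit of \cite{Ti99}. It holds because a finite set
does not separate the plane.

\begin{lemma}\label{lem1}
For every $A\in\C^{s\times s}$ and $\epsilon>0$ there is an $\epsilon'>0$
such that for all $m\ge1$ and all matrices $A'$ of size $ms$,
\[
\|A'-1_m\otimes A\|_\tr\le\epsilon'm\quad\Longrightarrow\quad
\cL_0(A')\ge m(\cL_0(A)-\epsilon).
\]
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $A_k$ with
$\|A_k-1_{m_k}\otimes A\|_\tr/m_k\to0$. By \eqref{unp.1} the measures
$\mu_{A_k}$ have bounded first moments. After passing to a subsequence, they
converge weakly to a probability measure $\mu$ with finite first moment, and
$U_{\mu_{A_k}}\to U_\mu$ when tested against continuous compactly supported
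functions. For $z\notin\sigma(A)$,
\[
|\det(A_k-z)|\le|\det(A-z)|^{m_k}
\exp\big(\|(A-z)^{-1}\|\,\|A_k-1_{m_k}\otimes A\|_\tr\big).
\]
Thus the function $U_\mu-U_{\mu_A}$, which is subharmonic on the connected
open set $\C\setminus\sigma(A)$, is $\le0$ there. Its mean over a large
circle $|z|=\rho$ is $\int\ln\max(|\lambda|,\rho)\mu(d\lambda)-\ln\rho\ge0$.
By the maximum principle it vanishes identically. Hence
$\cL_0(A_k)/m_k\to\cL_0(A)$, a contradiction.
\end{proof}

\subsection{Localization in frequency}
Let $v_\theta=(\e^{-ij\cdot\theta})_{j\in\{0,\dots,N-1\}^d}$. Since
$T_N(f)=\int v_\theta v_\theta^*\otimes f(\theta)\,d\theta$, we have
\begin{equation}\label{unp.4}
\|T_N(f)\|_\tr\le N^d\|f\|_1,\qquad\|f\|_1:=\int\|f(\theta)\|_\tr\,d\theta .
\end{equation}
From now on, until the end of Section \ref{ev}, $X=X_N$ satisfies
\eqref{int.3}. In particular $\|X\|\le\|X\|_\tr=\mO(N^d)$.

The space $\C^n$ is the orthogonal sum of the spaces $v_\theta\otimes\C^s$
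with $\theta\in\T_N^d:=(2\pi N^{-1}\Z/2\pi\Z)^d$, and $\tau_i$ acts on
$v_\theta\otimes\C^s$ as $\e^{i\theta_i}$. For $E\subset\T^d$, let
$\mathcal H_E$ be the sum of these spaces over $\theta\in E\cap\T_N^d$, and
let $X_E$ be the compression of $X$ to $\mathcal H_E$. For a trigonometric
polynomial $\varphi$, let $\varphi(\tau)$ be the operator acting as
$\varphi(\theta)$ on $v_\theta\otimes\C^s$. By a box we mean a product of
arcs.

\begin{lemma}\label{lem2}
Let $E$ be a finite union of boxes, let $A\in\C^{s\times s}$ and let
$\eta_N\to0$. Then
\begin{gather}
\lim_{N\to\infty}N^{-d}\|X_E-1\otimes A\|_\tr
=\int_E\|f(\theta)-A\|_\tr\,d\theta,\label{unp.5}\\
\limsup_{N\to\infty}N^{-d}\cL_{\eta_N}(X_E)\le
\int_E\cL_0(f(\theta))\,d\theta .\label{unp.6}
\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi$ be a matrix valued trigonometric polynomial. Then
$T_N(\varphi)-\varphi(\tau)$ has bounded norm and rank $\mO(N^{d-1})$, so by
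\eqref{int.3} and \eqref{unp.4},
\[
\limsup N^{-d}\|X_E-\varphi(\tau)_E\|_\tr\le\|f-\varphi\|_1 .
\]
For $\varphi(\tau)_E$, the quantities $N^{-d}\|\cdot-1\otimes A\|_\tr$ and
$N^{-d}\cL_a(\cdot)$ are Riemann sums. Letting $\varphi\to f$ in $L^1$ and
using \eqref{unp.3}, we get \eqref{unp.5}, and also
$N^{-d}\cL_a(X_E)\to\int_E\cL_a(f(\theta))d\theta$ for fixed $0<a\le1$. Since
$\cL_{\eta_N}\le\cL_a$ for large $N$, \eqref{unp.6} follows by letting
$a\to0$, using \eqref{unp.2} and monotone convergence.
\end{proof}

\section{A Grushin problem and a gluing estimate}\label{gr}

\begin{prop}\label{glue}
Let $A,B,C\subset\T^d$ be disjoint sets, independent of $N$, with
$\overline A\cap\overline C=\emptyset$. Then, uniformly for $N\ge2$,
$0<\eta\le1$ and $z$ in a bounded set,
\[
\ell_\eta(X_{A\cup B},z)+\ell_\eta(X_{B\cup C},z)\le
\ell_\eta(X_{A\cup B\cup C},z)+\ell_\eta(X_B,z)
+\mO(1)N^{d-1}\ln^2\frac N\eta .
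\]
\end{prop}

\begin{proof}
For $E\subset\T^d$, consider
\[
\cP_E=\begin{pmatrix}i\eta&X_E-z\\(X_E-z)^*&i\eta\end{pmatrix}
\quad\hbox{on }\mathcal H_E\oplus\mathcal H_E .
\]
Its eigenvalues are $i\eta\pm t_j(X_E-z)$ and it is normal, so
\begin{equation}\label{gr.1}
\ln|\det\cP_E|=2\ell_\eta(X_E,z),\qquad\|\cP_E^{-1}\|\le1/\eta,\qquad
\|\cP_E\|=\mO(N^d).
\end{equation}
Take $E=A\cup B\cup C$ and view $\cP_E$ as a Grushin problem for $\cP_B$. Its
effective Hamiltonian is the compression of $\cP_E^{-1}$ to the frequencies
in $A\cup C$. We write it as
\[
G=\begin{pmatrix}G_{AA}&G_{AC}\\G_{CA}&G_{CC}\end{pmatrix},\qquad
G'=\begin{pmatrix}0&G_{AC}\\G_{CA}&0\end{pmatrix}.
\]
The Schur complement formula gives
\[
\det G=\frac{\det\cP_B}{\det\cP_E},\qquad
\det G_{AA}=\frac{\det\cP_{B\cup C}}{\det\cP_E},\qquad
\det G_{CC}=\frac{\det\cP_{A\cup B}}{\det\cP_E},
\]
and therefore
\begin{equation}\label{gr.2}
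\frac{\det\cP_{A\cup B}\,\det\cP_{B\cup C}}{\det\cP_E\,\det\cP_B}
=\frac{\det(G-G')}{\det G}=\det(1-G^{-1}G').
\end{equation}
Moreover $G^{-1}$ is the Schur complement of $\cP_B$ in $\cP_E$, so
$\|G^{-1}\|=\mO(N^{2d}/\eta)$ by \eqref{gr.1}.

We next estimate the singular values of $G'$, by the argument used for
displacement structure in \cite{BeTo17}. Choose a scalar trigonometric
polynomial $\varphi$ with $|\varphi|\le1/2$ on $A$ and $|\varphi|\ge1$ on
$C$, and put $V=\varphi(\tau)\oplus\varphi(\tau)$. The commutators of $X$ and
of $X^*$ with $\tau_i^{\pm1}$ all have the same rank, and
$[X,\tau\tau']=[X,\tau]\tau'+\tau[X,\tau']$. Since $V$ preserves
$\mathcal H_E\oplus\mathcal H_E$, it follows from \eqref{int.3} that
\[
\rank[\cP_E^{-1},V_E]=\rank[\cP_E,V_E]\le m,\qquad m=\mO(N^{d-1}).
\]
In particular $G_{AC}V_C-V_AG_{AC}$ has rank $\le m$, and hence so has
$G_{AC}-V_AG_{AC}V_C^{-1}$. By iteration,
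\[
\rank\big(G_{AC}-V_A^jG_{AC}V_C^{-j}\big)\le mj,\qquad
\|V_A^jG_{AC}V_C^{-j}\|\le2^{-j}/\eta .
\]
The same holds for $G_{CA}$ and $V_C^{-j}G_{CA}V_A^j$. Thus
$t_{2mj+1}(G')\le2^{-j}/\eta$ for all $j\ge0$, and
\[
\ln|\det(1-G^{-1}G')|\le2m\sum_{j\ge0}
\ln\big(1+\mO(N^{2d}\eta^{-2})2^{-j}\big)=\mO(m)\ln^2\frac N\eta .
\]
Together with \eqref{gr.1} and \eqref{gr.2} this proves the proposition.
\end{proof}

\section{Asymptotics of the regularized determinant}\label{det}

\begin{prop}\label{szego}
If $\eta_N\to0$ and $\ln(1/\eta_N)=o(\sqrt N)$, then
\[
N^{-d}\cL_{\eta_N}(X_N)\longrightarrow\int_{\T^d}\cL_0(f(\theta))\,d\theta .
\]
\end{prop}

\begin{proof}
For a finite union of boxes $E$, define the defect
\[
\mathcal D(E)=\limsup_{N\to\infty}
\Big(\int_E\cL_0(f(\theta))\,d\theta-N^{-d}\cL_{\eta_N}(X_E)\Big).
\]
By \eqref{unp.6} even the lower limit is $\ge0$, so it suffices to show that
$\mathcal D(\T^d)=0$.

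\medskip\noindent a) \emph{Subadditivity.} Assume that $E_1\setminus E_2$ and
$E_2\setminus E_1$ have disjoint closures. Apply Proposition \ref{glue} with
these two sets as $A$ and $C$ and with $B=E_1\cap E_2$, and integrate against
$\chi$. The error term is $o(N^d)$ by the assumption on $\eta_N$. Using
\eqref{unp.6} for $B$, we get
\begin{equation}\label{det.1}
\mathcal D(E_1\cup E_2)\le\mathcal D(E_1)+\mathcal D(E_2).
\end{equation}
Let $M\ge4$ be even and cover the circle by the arcs
$I_l=\frac{2\pi}M[l-1,l+1[$, $1\le l\le M$. The circle is the union of
$I_1\cup\dots\cup I_{M/2}$ and $I_{M/2+1}\cup\dots\cup I_M$, and this pair
satisfies the separation condition. So does each pair
$I_l\cup\dots\cup I_{l'-1}$, $I_{l'}$ with $0<l'-l<M/2$. The condition is
preserved when we take products with a fixed set. Applying \eqref{det.1}
repeatedly, one coordinate after the other, we obtain
\begin{equation}\label{det.2}
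\mathcal D(\T^d)\le\sum_{I}\mathcal D(I)=\int w_M\,d\theta,\qquad
w_M=\sum_I\frac{\mathcal D(I)}{|I|}1_I .
\end{equation}
Here $I$ runs over the cubes $I_{l_1}\times\dots\times I_{l_d}$ and
$|I|=\int_Id\theta$. Every point belongs to exactly $2^d$ of these cubes.

\medskip\noindent b) \emph{Small cubes.} By \eqref{unp.2},
\[
0\le w_M\le\mO(1)+\sum_I\frac{1_I}{|I|}\int_I\|f\|_\tr\,d\theta .
\]
The right hand side converges in $L^1$ as $M\to\infty$, so the $w_M$ are
uniformly integrable. Let $\theta_0$ be a Lebesgue point both of $f$ and of
the integrable function $\cL_0(f(\cdot))$, and let $\epsilon>0$. Take
$\epsilon'$ from Lemma \ref{lem1} with $A=f(\theta_0)$. If $M$ is large, then
every cube $I\ni\theta_0$ satisfies
\[
\int_I\|f-A\|_\tr\,d\theta<\epsilon'|I|,\qquad
\int_I\cL_0(f)\,d\theta\le|I|(\cL_0(A)+\epsilon).
\]
Put $m=\#(I\cap\T_N^d)=N^d(|I|+o(1))$. By \eqref{unp.5} and Lemma \ref{lem1},
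we have for large $N$
\[
\cL_{\eta_N}(X_I)\ge\cL_0(X_I)\ge m(\cL_0(A)-\epsilon).
\]
Hence $\mathcal D(I)\le2\epsilon|I|$. Thus $w_M\to0$ almost everywhere, and
therefore in $L^1$. By \eqref{det.2}, $\mathcal D(\T^d)=0$.
\end{proof}

\section{Counting eigenvalues}\label{ev}

\subsection{Proof of Theorem \ref{th3}}
Write $\eta=\eta_N$ and $u_a(z)=n^{-1}\ell_a(P_N,z)$. For $\beta=1/4$ and
$\beta=1/2$, \eqref{unp.3} gives
$|\cL_{\eta^\beta}(P_N)-\cL_{\eta^\beta}(X_N)|\le n\eta^{1-\beta}$. By
Proposition \ref{szego}, applied to $\eta^\beta$, we get
\begin{equation}\label{ev.1}
\int\chi\,u_{\eta^\beta}L(dz)\longrightarrow
\frac1s\int\cL_0(f(\theta))\,d\theta=\int\chi\,U_{\nu_f}L(dz).
\end{equation}
It remains to remove the regularization. If $\eta\le1/16$, $K\ge1$ and
$t\ge\eta^K$, then
\begin{equation}\label{ev.2}
\ln\frac{t^2+\eta}{t^2}\le8K\ln\frac{t^2+\eta^{1/2}}{t^2+\eta}.
\end{equation}
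Indeed, for $t^2\ge\eta$ we have
$\eta/t^2\le(\eta^{1/2}-\eta)/(t^2+\eta)$. For $t^2<\eta$ the left hand side
is at most $2K\ln(1/\eta)$, and the logarithm on the right is at least
$\frac14\ln(1/\eta)$.

Let $S_K$ be the set of $z$ where \eqref{int.4} holds with a given integer
$K$. On $S_K$ and for large $N$, \eqref{ev.2} gives
\[
0\le u_{\eta^{1/2}}-u_0\le8K\,(u_{\eta^{1/4}}-u_{\eta^{1/2}}).
\]
The right hand side is non-negative on all of $\C$, and by \eqref{ev.1} its
integral against $\chi$ tends to $0$. On the whole support of $\chi$ we have
\[
0\le u_{\eta^{1/2}}-u_0\le u_1-u_0\le\mO(1)+
\int\max(0,-\ln|z-\lambda|)\,\mu_{P_N}(d\lambda),
\]
because $\|P_N\|_\tr=\mO(n)$. By Minkowski's inequality, this is bounded in
$L^2(\operatorname{supp}\chi)$, uniformly in $N$. The measure of
$\operatorname{supp}\chi\setminus S_K$ tends to $0$ as $K\to\infty$, so the
Cauchy--Schwarz inequality shows that
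$\int\chi(u_{\eta^{1/2}}-u_0)L(dz)\to0$.

Since $u_0=U_{\mu_{P_N}}$ and $\chi$ is arbitrary, we have shown that
$U_{\mu_{P_N}}\to U_{\nu_f}$ in the sense of distributions. Applying
$\Delta/2\pi$, we get $\mu_{P_N}\to\nu_f$ in the sense of distributions. All
these are probability measures, so the convergence is weak.\qed

\subsection{Proof of Theorem \ref{th1}}
Fix $0<\epsilon\le1/2$ with $2\epsilon\le\gamma-1/2$. The trace norm of $Q_N$
is at most the sum of the Euclidean norms of its rows. These norms are
independent, with second moments $\mO(n)$. By Chebyshev's inequality,
\begin{equation}\label{ev.3}
\mathbf P\big(\|Q_N\|_\tr>n^{3/2+\epsilon}\big)=\mO(n^{-1-2\epsilon}).
\end{equation}
Put $\eta_N=\delta n^{1/2+\epsilon}$. Then
$\delta\le\eta_N\le n^{-\epsilon}$, so $\ln(1/\eta_N)=o(\sqrt N)$. Almost
surely $\|\delta Q_N\|_\tr\le n\eta_N$ for large $N$.

We claim that there is a $B>0$ such that for every fixed $z$,
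\begin{equation}\label{ev.4}
\mathbf P\big(t_n(P_\delta-z)\le\delta n^{-B}\big)=\mO(n^{-2}).
\end{equation}
In case (a) we use \cite[Theorem 2.1]{TaVu08}: if $Z$ has finite non-zero
variance and $C_1>0$, then there is a $B$ such that
$\mathbf P(t_n(Y+Q_N)\le n^{-B})=\mO(n^{-2})$, uniformly for deterministic
$Y$ with $\|Y\|\le n^{C_1}$. We apply this to $Y=(T_N(f)-z)/\delta$, using
\eqref{unp.4}.

In case (b) we use the standard bound $t_n\ge n^{-1/2}\min_jd_j$, where $d_j$
is the distance from the $j$th row to the span of the others. Condition on
the other rows and choose a unit vector orthogonal to them. One of its
components has modulus $\ge n^{-1/2}$. Conditioning further on all entries of
the $j$th row except the corresponding one, we get
$\mathbf P(d_j\le\delta t)\le C(n^{1/2}t)^c$. A union bound gives
\eqref{ev.4} for $B$ large.

Now $\delta n^{-B}\ge\eta_N^K$ for a suitable fixed $K$. By the
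Borel--Cantelli lemma and Fubini's theorem, almost surely \eqref{int.4} holds
for almost every $z$, with $P_N=P_\delta$. We conclude by Theorem \ref{th3}
with $X_N=T_N(f)$.\qed

\section{Optimality of the scale $\sqrt N$}\label{opt}

Until the last subsection we take $d=s=1$. We view symbols as functions of
$\zeta=\e^{i\theta}\in S^1=\partial D$, $D=D(0,1)$, and identify $\C^N$ with
the polynomials of degree $<N$. Then $T_N(f)w=\Pi_N(fw)$, where $\Pi_N$ is
the orthogonal projection onto that space. Contour integrals are taken over
$S^1$.

\subsection{A criterion for Jordan chains}

\begin{lemma}\label{chain}
Let $h$ be holomorphic near $\overline D$, without zeros on $S^1$. Let $p$ be
the monic polynomial whose zeros are those of $h$ in $D$, with
multiplicities, and assume that $1\le\kappa:=\deg p\le N$. If
\begin{equation}\label{opt.1}
\oint\zeta^{j-N}\,\frac{h^{l+1}}{p^2}\,d\zeta=0\qquad
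\hbox{for }0\le l<J,\ \ 0\le j\le2\kappa-2,
\end{equation}
then $\dim\ker T_N(1/h)^J\ge\kappa J$.
\end{lemma}

\begin{proof}
For $0\le m<\kappa$ and $-1\le l<J$, put $v_{l,m}=\zeta^mh^{l+1}/p$ and
$w_{l,m}=\Pi_Nv_{l,m}$. The function $\zeta^m/p$ has only negative Fourier
modes, so $w_{-1,m}=0$. For $l\ge0$ we can write
$v_{l,m}=w_{l,m}+\zeta^Nv'$ with $v'$ holomorphic near $\overline D$.

Let $0\le m'<\kappa$. The function $\zeta^{m'-N}w_{l,m}/p$ is holomorphic
near $\{|\zeta|\ge1\}$ and is $\mO(\zeta^{-2})$ at infinity, so its integral
vanishes. Thus \eqref{opt.1} with $j=m+m'$ gives
$\oint\zeta^{m'}(v'/p)\,d\zeta=0$. If $v''$ is the remainder of $v'$ on
division by $p$, this says that $v''/p=\mO(\zeta^{-\kappa-1})$ at infinity,
so $v''=0$. Hence $v'/h$ is holomorphic near $\overline D$, and
\[
T_N(1/h)w_{l,m}=\Pi_N\big(v_{l-1,m}-\zeta^Nv'/h\big)=w_{l-1,m}.
\]
The eigenvectors $w_{0,m}$ are linearly independent, because $w_{0,m}$
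vanishes to order exactly $m$ at $0$. So the $\kappa$ Jordan chains together
form a linearly independent family.
\end{proof}

\subsection{A space of symbols}
Let $\mathcal X$ be the set of pairs $(B,g)$, where $B$ is an inner function
with $B(0)=0$, and $g$ is holomorphic in $D$ with
\[
0\le\Re g\le1,\qquad\Re g(0)<1/10 .
\]
We use the topology of $L^2(S^1)$ for $B$ and that of locally uniform
convergence for $g$. Then $\mathcal X$ is a non-empty open subset of a
complete metric space, so Baire's theorem applies. To $(B,g)$ we associate
the symbol
\[
f=\overline B\,\e^{g},\qquad1\le|f|\le\e\ \hbox{ a.e. on }S^1 .
\]
If $(B_j,g_j)\to(B,g)$, then $\e^{g_j}\to\e^g$ weakly in $L^2$. Hence
$T_N(f)$ depends continuously on $(B,g)$ for each $N$.

\begin{prop}\label{dense}
Let $\mathcal U\subset\mathcal X$ be open and non-empty. Let $N\to\infty$
along any sequence, and let $J=J_N$ be integers with $J/\sqrt N\to\infty$ and
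$J/N\to0$. Then for $N$ large enough, $\mathcal U$ contains a point whose
symbol satisfies
\[
\dim\ker T_N(f)^J\ge N/20000 .
\]
\end{prop}

The proof occupies the next two subsections. We first construct a function
$h$ for which \eqref{opt.1} holds up to an exponentially small error, and
then correct it.

\subsection{An approximate solution}
\noindent a) \emph{A base point.} By Carath\'eodory's theorem
\cite[Theorem I.2.1]{Ga07}, every holomorphic map $D\to\overline D$ is a
locally uniform limit of finite Blaschke products. When the limit is inner,
the convergence also holds in $L^2$. Take $(B,g)\in\mathcal U$. After
replacing $g$ by $\epsilon+(1-3\epsilon)g$, we may assume that $g$ takes its
values in a strip $\{0<\Re w<a\}$ with $9/10<a<1$. Let $\Psi$ map $D$
conformally onto this strip. Approximating $B/\zeta$ and $\Psi^{-1}\circ g$,
we find
\[
(B_0,g_0)\in\mathcal U,\qquad g_0=\Psi\circ\Theta,
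\]
where $B_0$ and $\Theta$ are non-constant finite Blaschke products.

Put $h_0=B_0\e^{-g_0}$. Almost everywhere on $S^1$, $|h_0|$ equals $1$ or
$\e^{-a}$, and the second value is taken on a set of measure
$\Re g_0(0)/a<1/9$. Since $\int h_0^j\,d\theta=0$ for $j\ge1$, the balayage
of $(h_0)_*d\theta$ onto $S^1$ is the normalized length measure. The part of
$(h_0)_*d\theta$ on the circle of radius $\e^{-a}$ contributes a density at
most $\frac19\frac{1+\e^{-a}}{1-\e^{-a}}<\frac12$. Consequently,
\begin{equation}\label{opt.2}
(h_0)_*d\theta\ \ge\ \tfrac12\times
\hbox{(normalized length measure on $S^1$).}
\end{equation}

\medskip\noindent b) \emph{Definition of $h$.} Let $r,\rho\in\,]0,1[$, let
$M$ and $k$ be positive integers with $r':=r\e^{1/M}<1$, and put
\[
\alpha=\frac{2000}M,\quad q=Mk,\quad g_1=\Psi(\rho\Theta),\quad
h_1=B_0\e^{-g_1},\quad\beta(w)=\frac{r-w}{1-rw},
\]
\begin{equation}\label{opt.3}
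h(\zeta)=h_1(\zeta)\,\beta(\e^{-1/M}\zeta^k)\,\exp\big(\alpha(\zeta^q-3)\big).
\end{equation}
The second factor creates $k$ zeros. The third will ensure that certain
values are taken more than $4k$ times. On $S^1$ we have
$1/h=\overline B\e^g$, where now
\[
B=B_0\,\frac{r'-\zeta^k}{1-r'\zeta^k},\qquad
g=g_1+g_2(\zeta^k)+\alpha(3-\zeta^q),\qquad
\e^{-g_2(w)}=\frac{\e^{-1/M}(1-r'w)}{1-r\e^{-1/M}w},
\]
and $g_2(0)=1/M$. Here $\|B-B_0\|_{L^2}^2=2(1-r')\le2(1-r)$. Also
$\Re g_2\ge0$, and $\sup_D|g_2|\to0$ as $M\to\infty$ for fixed $r$. Thus
$2\alpha\le\Re g\le a+\sup|g_2|+4\alpha$. Finally, as $\rho\to1$, we have
$g_1\to g_0$ locally uniformly in $D$ and $h_1\to h_0$ almost everywhere on
$S^1$.

We fix first $r$ close to $1$, then $M\ge4000$ large, and then $\rho$ close
to $1$, so that the following two properties hold:
\begin{equation}\label{opt.4}
(B,g+g_3)\in\mathcal U\ \hbox{ for all $k$ and all holomorphic $g_3$ with }
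\sup_D|g_3|\le\epsilon_0,
\end{equation}
for some $\epsilon_0>0$ independent of $k$, and
\begin{equation}\label{opt.5}
\int_{\{|h_1-y|<\alpha/10\}}d\theta\ge\frac\alpha{150}\quad
\hbox{for all }y\in S^1 .
\end{equation}
For \eqref{opt.5}, note that by \eqref{opt.2} the set
$\{|h_0-y|<\alpha/20\}$ has measure at least $\alpha/(40\pi)$, and that
$h_1\to h_0$ in measure. From now on, constants may depend on all these
choices but not on $N$, and $N$ is large. We take
\begin{equation}\label{opt.6}
k=\Big\lfloor\frac N{16000\,J}\Big\rfloor,\quad\hbox{so that}\quad
k\to\infty,\quad k=o(J),\quad kJ\ge\frac N{20000},\quad
\frac Nq\ge8\alpha J .
\end{equation}

The function $h_1$ is holomorphic near $\overline D$, with $|h_1|<1$ on
$\overline D$. Hence $h$ is holomorphic near $\{|\zeta|\le\e^{1/q}\}$ and
\begin{equation}\label{opt.7}
|h|\le1\ \hbox{ for }|\zeta|\le\e^{1/q},\qquad
\frac1{\mO(1)}\le|h|\le\e^{-2\alpha}\ \hbox{ on }S^1 .
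\end{equation}
The polynomial of Lemma \ref{chain} is $p=p_0(\zeta)(\zeta^k-r')$, where
$p_0$ is the monic polynomial with the zeros of $B_0$. Therefore
\begin{equation}\label{opt.8}
k<\kappa\le2k,\qquad|p|\asymp1\ \hbox{ for }1\le|\zeta|\le\e^{1/q}.
\end{equation}

\medskip\noindent c) \emph{An interpolation estimate.}

\begin{lemma}\label{interp}
Let $Y(\zeta,y)$ be a polynomial of degree $\le2\kappa-2$ in $\zeta$. Then
\[
\sup_{|\zeta|=1,\ |y|=\e^{-5\alpha/2}}|Y(\zeta,y)|\le
\e^{\mO(k)}\sup_{|\zeta|=1}|Y(\zeta,h(\zeta))| .
\]
\end{lemma}

\begin{proof}
Fix $y=\e^{-5\alpha/2}y'$ with $y'\in S^1$. We look for many well separated
solutions of $h(\zeta)=y$ in $D$. For $\nu\in\Z/q\Z$ put
$\omega_\nu=\e^{2\pi i\nu/q}$, so that $\omega_\nu^k=\e^{2\pi i\nu/M}$ depends
only on $\nu$ modulo $M$. Call $\nu$ \emph{good} if
\[
\Re\omega_\nu^k\le0\quad\hbox{and}\quad
|h_1(\omega_\nu)\beta(\omega_\nu^k)-y'|<\alpha/9 .
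\]
The first condition holds for at least $M/3$ classes modulo $M$. In each
class, $\beta(\omega_\nu^k)$ is a constant of modulus $1$ and the $\omega_\nu$
are $k$ equally spaced points. By \eqref{opt.5} and the uniform continuity of
$h_1$, at least $k\alpha/150$ of them satisfy the second condition. So the
number of good $\nu$ is at least $Mk\alpha/450>4k\ge2\kappa$.

Let $\nu$ be good and put $\zeta=\omega_\nu\xi^{1/q}$ for $|\xi-1/2|\le1/4$,
with the principal branch. Then
\[
h(\zeta)=y\,F(\xi)\,\e^{\alpha(\xi-1/2)},\qquad
F(\xi)=h_1(\zeta)\beta(\e^{-1/M}\zeta^k)/y' .
\]
We have $h_1(\zeta)-h_1(\omega_\nu)=\mO(1/q)$ and
$|\e^{-1/M}\zeta^k-\omega_\nu^k|\le|\ln\xi-1|/M\le3/M$. Also $|\beta'|\le2$ on
$\{\Re w\le1/4\}$. Hence
\[
|F-1|\le\frac\alpha9+\frac6M+\mO\Big(\frac1q\Big)<\frac\alpha8,\qquad
|\ln F|<\frac\alpha4 .
\]
By Rouch\'e's theorem, $\ln F(\xi)+\alpha(\xi-1/2)$ has a zero in
$|\xi-1/2|<1/4$. This gives a point $\zeta_\nu$ with
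\[
h(\zeta_\nu)=y,\qquad\tfrac12\le|\zeta_\nu|<1,\qquad
|\arg(\zeta_\nu/\omega_\nu)|\le\frac\pi{6q}.
\]
In particular $|\zeta_\nu-\zeta_{\nu'}|\ge\operatorname{dist}(\nu,\nu')/q$,
where the distance is taken in $\Z/q\Z$.

Choose $2\kappa-1$ of these points. Among the distances from one index to the
other $2\kappa-2$, each positive integer occurs at most twice. So on
$\overline D$ each of the associated Lagrange polynomials is bounded by
\[
\frac{(2q)^{2\kappa-2}}{((\kappa-1)!)^2}\le
\Big(\frac{2\e q}{\kappa-1}\Big)^{2\kappa-2}\le(2\e M)^{4k}.
\]
By the maximum principle,
$|Y(\zeta_\nu,y)|=|Y(\zeta_\nu,h(\zeta_\nu))|\le\sup_{S^1}|Y(\cdot,h(\cdot))|$.
The lemma follows by Lagrange interpolation in $\zeta$.
\end{proof}

\subsection{The exact solution}
For polynomials $u$ of degree $<N$, normed by $\|u\|=\sup_{S^1}|u|$, put
\[
\Phi_{l,j}(u)=\frac1{2\pi i}\oint\zeta^{j-N}\,\frac{(h+p^2u)^{l+1}}{p^2}\,
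d\zeta,\qquad0\le l<J,\quad0\le j\le2\kappa-2 .
\]
We give the vector $\Phi=(\Phi_{l,j})$ the $\ell^\infty$ norm. Moving the
contour to $|\zeta|=\e^{1/q}$ and using \eqref{opt.6}--\eqref{opt.8}, we get
\begin{equation}\label{opt.9}
\|\Phi(0)\|=\mO(1)\e^{-N/q}=\mO(1)\e^{-8\alpha J}.
\end{equation}
On a ball $\|u\|\le1/\mO(1)$ we have $|h+p^2u|\le1$ on $S^1$, so
$\|\Phi(u)\|=\mO(1)$ there. By the Cauchy inequalities, on a smaller ball of
fixed radius,
\begin{equation}\label{opt.10}
\|\Phi'(u)-\Phi'(0)\|=\mO(\|u\|).
\end{equation}

\begin{lemma}\label{onto}
For every vector $b=(b_{l,j})$ there is a $u$ with $\Phi'(0)u=b$ and
$\|u\|\le\e^{3\alpha J}\|b\|$.
\end{lemma}

\begin{proof}
By duality, it suffices to show that for every $x=(x_{l,j})$ with
$\sum|x_{l,j}|=1$ there is a $u$ with $\|u\|=1$ and
$|x\cdot\Phi'(0)u|\ge\e^{-3\alpha J}$. Put
\[
Y(\zeta,y)=\sum_{l,j}(l+1)x_{l,j}\zeta^jy^l,\qquad
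W(\zeta)=Y(\zeta,h(\zeta))=\sum_{m\ge0}W_m\zeta^m .
\]
Then $x\cdot\Phi'(0)u=\frac1{2\pi i}\oint\zeta^{-N}uW\,d\zeta$. For
$u=\zeta^{N-1-m}$, $0\le m<N$, this equals $W_m$.

One of the $|x_{l,j}|$ is at least $1/(2\kappa J)$. The Cauchy inequalities
and Lemma \ref{interp} give
\[
\sup_{S^1}|W|\ge\frac1{2\kappa J}\,\e^{-5\alpha J/2-\mO(k)}
=\e^{-5\alpha J/2-o(J)} .
\]
It is here that we use $k=o(J)$. On the other hand, $W=\mO(J)$ on
$|\zeta|=\e^{1/q}$ by \eqref{opt.7}, so
\[
\sum_{m\ge N}|W_m|\le\mO(Jq)\e^{-N/q}\le\e^{-8\alpha J+o(J)} .
\]
Since $\ln N=o(J)$, we conclude that $\max_{m<N}|W_m|\ge\e^{-3\alpha J}$.
\end{proof}

We now solve $\Phi(u)=0$ by iteration. Let $u_0=0$ and $u_{m+1}=u_m-u_m'$,
where $u_m'$ is given by Lemma \ref{onto} with $b=\Phi(u_m)$. We claim that
\[
\|\Phi(u_m)\|\le2^{-m}\|\Phi(0)\|,\qquad
\|u_m\|\le2\e^{3\alpha J}\|\Phi(0)\| .
\]
Indeed, the first bound up to step $m$ implies the second up to step $m+1$.
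Then \eqref{opt.9} and \eqref{opt.10} give
\[
\|\Phi(u_{m+1})\|\le\mO(\e^{-5\alpha J})\|u_m'\|\le
\mO(\e^{-2\alpha J})\|\Phi(u_m)\|\le\tfrac12\|\Phi(u_m)\| .
\]
So $u_m$ converges to a zero $u$ of $\Phi$ with
$\|u\|=\mO(\e^{-5\alpha J})$.

The function $p^2/h$ is holomorphic near $\overline D$ and is $\mO(1)$ on
$S^1$, hence in $D$. Therefore
\[
\widetilde h:=h+p^2u=h\,\e^{-g_3},\qquad\sup_D|g_3|=\mO(\e^{-5\alpha J}).
\]
By \eqref{opt.4}, $1/\widetilde h$ is the symbol of a point of $\mathcal U$.
The function $\widetilde h$ has the same zeros as $h$ in $\overline D$ and
satisfies \eqref{opt.1}. By Lemma \ref{chain} and \eqref{opt.6},
$\dim\ker T_N(1/\widetilde h)^J\ge\kappa J\ge N/20000$. This proves
Proposition \ref{dense}.\qed

\subsection{End of the proof of Theorem \ref{th2}}
Restrict $N$ to a sequence along which
$N^{-1/2}\ln(1/\varepsilon_N)\to\infty$, and choose integers $J=J_N$ with
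\[
J/\sqrt N\to\infty,\qquad J/N\to0,\qquad J/\ln(1/\varepsilon_N)\to0 .
\]
Put $c=1/20000$. Let $\mathcal G_j\subset\mathcal X$ be the set of points for
which there exist an $N\ge j$ in our sequence and a matrix $X$ with
\begin{equation}\label{opt.11}
\|X\|\le3,\qquad\dim\ker X^J\ge cN,\qquad\|T_N(f)-X\|<\varepsilon_N .
\end{equation}
This set is open, and it is dense by Proposition \ref{dense}. By Baire's
theorem we can choose a point in $\bigcap_j\mathcal G_j$. Its symbol $f$
satisfies $1\le|f|\le3$, and \eqref{opt.11} holds for infinitely many $N$.
When $d>1$, we view $f$ as a function of $\theta_1$ and replace $X$ by
$X\otimes1$. In all dimensions we then have $\dim\ker X^J\ge cn$, with
$n=N^d$.

Let $N$ be one of these integers, and large. Let $P=T_N(f)+R$ with
$\|R\|\le\varepsilon_N$. Then $\|P\|\le4$ and
\[
\|P^J-X^J\|\le2\varepsilon_NJ4^{J-1}=:t^J,\qquad t=t_N\to0 .
\]
So at least $cn$ singular values of $P^J$ are $\le t^J$, and the others are
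$\le4^J$. Weyl's inequality \eqref{unp.1} for $P^J$, with
$\phi(x)=\ln\max(x,t^J)$, gives
\[
\sum_{j}\ln\max(|\lambda_j(P)|,t)\le cn\ln t+n\ln4 .
\]
If $0<\varrho<1$ and $P$ has $m$ eigenvalues in $D(0,\varrho)$, the left hand
side is at least $m\ln t+n\ln\varrho$. Hence
\[
\frac mn\ge c-\frac{\ln(4/\varrho)}{\ln(1/t)} .
\]
For $\varrho=\exp(-\sqrt{\ln(1/t)})$, which tends to $0$ and does not depend
on $R$, the right hand side tends to $c>10^{-5}$. Theorem \ref{th2}
follows.\qed

\end{document}
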